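\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\hL}{\widehat{L}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\area}{area}

\title{Isoperiodic leaves and the Loch Ness monster}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in every connected stratum of holomorphic 1-forms with two zeros and genus at least three, almost every leaf of the absolute period foliation becomes the Loch Ness monster once its punctures are filled: it has infinite genus and a single end.
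\end{abstract}
\maketitle

\section{Introduction}
A holomorphic 1-form with two zeros can be deformed, without changing its integrals over closed curves, by moving one zero with respect to the other. The forms obtained in this way make up a surface $L$, called the \emph{isoperiodic leaf} through the form. It has a puncture wherever the zeros collide, and we write $\hL$ for the result of filling these punctures. In genus two McMullen identified this surface:

\begin{lemma}\cite{Mc}\label{mc}
If a form in $\cH(1,1)$, with unlabelled zeros, has rationally independent periods, then $\hL$ is an open disc.
\end{lemma}

His argument uses the Torelli map, which is not dominant in genus four or more. Already in genus three, the leaves of the strata with two zeros are only curves inside the fibres that it describes. We determine their typical topological type in all the connected strata. By \cite{KZ}, a stratum with two zeros and genus at least three is connected exactly when the two orders are odd and distinct.

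\begin{theo}\label{main}
Let $m_1\neq m_2$ be odd positive integers. For almost every form in $\cH(m_1,m_2)$, the completed leaf $\hL$ is homeomorphic to the Loch Ness monster, and $L$ is the complement in it of an infinite closed discrete set. Moreover, every leaf that is dense among the forms of its area has infinite genus.
\end{theo}

Earlier work on these leaves in higher genus concerns mainly their connectedness and their dynamics. See Calsamiglia, Deroin and Francaviglia \cite{CDF} and Hamenst\"adt \cite{Ha} for the principal stratum, Winsor \cite{W1,W2} for other strata, and the survey \cite{Fa}. The closest result is due to Faraco, Tahar and Zhang \cite{FTZ}. They glue together explicit chambers to show that the leaves of the marked meromorphic stratum $\cH(1,1,-2)$, in genus one, are Loch Ness monsters. Ghys's theorem \cite{Gh} limits the generic non-compact leaf of a compact surface lamination to six types, but does not decide among them. To our knowledge the type of the typical leaf was not known for any of the strata in Theorem~\ref{main}. We do not treat the disconnected strata, nor the ends of exceptional leaves.

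The use of commutators in the proof is suggested by Valdez's theorem on irrational billiards \cite{V}. He replaces a surface by the Cayley graph of an abelian deck group. Commuting generators then force a single end, and commutators, which lift to closed loops, produce the handles. A typical isoperiodic leaf has no deck group at our disposal. We show instead that it carries a graph which is measurably equivalent to an orbit of $\Sp(2g-2,\Z)$. For $g\geq3$ this group has enough commuting generators to yield both conclusions. The measured form of the commutator argument belongs to the theory of cost of Levitt \cite{Le} and Gaboriau \cite{Ga1}. The count of cells by which we find handles is in the spirit of \cite{Ga2,AHNR}. The passage from isoperiodic leaves to a homogeneous space follows \cite{Mc,CDF}, and it rests on Winsor's connectedness theorem.

Section~\ref{gen} collects what we need about surfaces, leaves and measured equivalence relations. Theorem~\ref{main} is proved in Section~\ref{proof}.

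\section{Generalities}\label{gen}

\subsection{Non-compact surfaces}
All our surfaces are orientable. A surface has \emph{infinite genus} if it contains infinitely many disjoint one-holed tori. By the classification of surfaces \cite{R}, a connected surface with one end is determined by its genus. In genus zero it is the plane.

\begin{definition}
The \emph{Loch Ness monster} is the connected surface with one end and infinite genus.
\end{definition}

\subsection{Isoperiodic leaves}
Fix $m_1,m_2$ as in Theorem~\ref{main}, and write $m_1+m_2=2g-2$, so that $g\geq3$. Let $\cH$ be the set of forms of area one in $\cH(m_1,m_2)$, and let $\mu$ be its Masur--Veech measure, which is finite. The zero of order $m_i$ is called $z_i$.

Let $\widetilde\cH$ be the space of forms in $\cH$ equipped with a symplectic basis of homology. The group $\Gamma=\Sp(2g,\Z)$ acts on it properly discontinuously. Integration over the basis defines an equivariant submersion
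\[
\Per:\widetilde\cH\longrightarrow\cP=\{p\in\operatorname{Hom}(\Z^{2g},\C):\ \langle\operatorname{Re}p,\operatorname{Im}p\rangle=1\}.
\]
The group $G=\Sp(2g,\R)$ acts transitively on $\cP$. The stabilizer $G_0$ of a base point $p_0$ is isomorphic to $\Sp(2g-2,\R)$, and $\cP=G/G_0$ has an invariant measure $\nu$.

Almost every $p$ is injective, and we consider such $p$ unless we say otherwise. The periods then determine the basis. Hence $L_p=\Per^{-1}(p)$ maps injectively into $\cH$, and the forms in it have no non-trivial automorphisms. By Moore's theorem \cite{Z}, every unbounded subgroup of $G$ is ergodic on $\Gamma\backslash G$. Consequently $\Gamma$ is ergodic on $\cP$. In particular the image of $\Per$, which is open, has full measure.

\begin{lemma}[Winsor \cite{W1}]\label{win}
In a connected stratum with at least two zeros, $\Per^{-1}(p)$ is connected for almost every $p$.
\end{lemma}

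So $L_p$ is a single leaf for almost every $p$. Since $\Per$ is open and almost every $\Gamma$-orbit in $\cP$ is dense, almost every leaf is dense in $\cH$.

The position of $z_2$ relative to $z_1$ is a local coordinate which makes each leaf a translation surface. We write $x+u$ for the form obtained from $x$ by moving $z_2$ along the vector $u$. Up to a constant factor, $\mu$ is locally the product of $\nu$ and the area of the leaves.

Let $\Lambda(x)\subset\C\setminus\{0\}$ be the discrete set of holonomy vectors of the saddle connections of $x$ going from $z_2$ to $z_1$. Let $\rho(x)$ be the length of its shortest vectors, which is the flat distance between the zeros. We use two known facts.
\begin{itemize}
\item[(R1)] The straight path $x+tu$, $0\leq t\leq1$, exists in the leaf if and only if the segment $[0,u]$ misses $\Lambda(x)$. Along it, the saddle connections parallel to $u$ persist, and those joining a zero to itself keep their length \cite{MW,BSW}.
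\item[(R2)] There is a constant $C$ such that $\mu\{\rho<\epsilon\}\leq C\epsilon^2$ for all $\epsilon>0$ \cite{MS,EMZ}.
\end{itemize}

\subsection{Measured equivalence relations}
Let $\cR$ be a measure-preserving equivalence relation with countable classes on a space $V$ of finite measure $|V|$. A \emph{graphing} of $\cR$ is a measurable graph on $V$ whose components are the classes. Its \emph{cost} is half the integral of the degree, and $\cost(\cR)$ is the infimum over all graphings.

\begin{lemma}\label{cited}
Suppose that $\cR$ is ergodic and has infinite classes.
\begin{itemize}
\item[(a)] If $|A|>0$, then $\cost(\cR|_A)-|A|=\cost(\cR)-|V|$. Also, $\cR|_A$ is hyperfinite if and only if $\cR$ is.
\item[(b)] For a locally finite graphing of finite cost, the number of ends of a component is almost surely constant and equal to $1$, $2$ or $\infty$. If it is $2$, then $\cR$ is hyperfinite. If it is $\infty$, then $\cost(\cR)>|V|$.
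\end{itemize}
\end{lemma}

These are results of Adams \cite{Ad}, Ghys \cite{Gh} and Gaboriau \cite[II.6 and IV.24]{Ga1}. Recall also that the orbit relation of a free, probability-preserving action of a non-amenable group is never hyperfinite.

Let $\Delta=\Sp(2g-2,\Z)$, regarded as a lattice in $G_0$. The group $\Gamma\times\Delta$ acts on $G$ by $a\mapsto\gamma a\delta^{-1}$. This action preserves Haar measure, and it is ergodic by Moore's theorem. It is essentially free: if $\gamma a=a\delta$ on a set of positive measure, then $\gamma=\delta$ is central in $G$, and $-I\notin G_0$.

\begin{definition}
A \emph{bundle} is a Borel family $J=(J_a)_{a\in G}$ of countable sets, with an action of $\Gamma\times\Delta$ which covers the action on $G$ and has a Borel fundamental domain. For an invariant function $f\geq0$ on $J$, we write $\int_Jf$ for its integral over a fundamental domain with respect to Haar measure times counting measure. The \emph{mass} of $J$ is $|J|=\int_J1$.
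\end{definition}

Let $J,J'$ be bundles, and let $f\geq0$ be an invariant function on pairs lying over the same $a$. Then
\begin{equation}\label{mtp}
\int_J\sum_{j'}f(j,j')=\int_{J'}\sum_jf(j,j'),
\end{equation}
because both sides equal the integral of $f$ over the bundle of pairs. This is the mass transport principle. It has the following standard consequence \cite{Ga2}, whose proof we recall.

\begin{lemma}\label{dim}
Let $E$ and $J$ be bundles. Suppose that finitely supported vectors $\xi_j\in\ell^2(E_a)$, $j\in J_a$, are chosen measurably and equivariantly, and that they span a dense subspace for almost every $a$. Then $|E|\leq|J|$.
\end{lemma}

\begin{proof}
We may assume $|J|<\infty$. Let $J_n$ consist of those $j$ for which $\xi_j$ has at most $n$ non-zero coordinates, all bounded by $n$. By \eqref{mtp}, almost every $e\in E$ lies in the support of only finitely many $\xi_j$ with $j\in J_n$. Let $J_{n,m}\subset J_n$ consist of those $j$ such that each element of the support of $\xi_j$ lies in at most $m$ of these supports.

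Over each $a$, the map $j\mapsto\xi_j$ defines a bounded operator from $\ell^2(J_{n,m})$ to $\ell^2(E)$. Let $U$ be the partial isometry in its polar decomposition. Then $Q=UU^*$ is the projection onto the closed span of these $\xi_j$, and \eqref{mtp} gives
\[
\int_E\|Qe\|^2=\int_E\sum_j|\langle Uj,e\rangle|^2=\int_{J_{n,m}}\|Uj\|^2\leq|J|.
\]
As $m\to\infty$ and then $n\to\infty$, the projections $Q$ increase to the identity.
\end{proof}

\section{Proof of Theorem 1}\label{proof}
We first describe the punctures of a leaf and use them to draw a graph on it. We then compare this graph with the orbits of $\Delta$. The comparison shows first that $\hL$ has one end, and second that it has infinite genus.

\medskip
\textbf{The punctures.} Throughout, $L$ denotes a leaf with injective periods.

\begin{lemma}\label{cone}
Every straight path in $L$ which cannot be continued tends to a puncture. A neighbourhood of this puncture is isometric to a punctured Euclidean cone of angle $2\pi k$, with $k\geq1$ an integer. In it, $\rho$ is the distance to the apex, and $\Lambda$ has a unique shortest vector. For a set of $p$ of positive measure, $L_p$ has a puncture with $k>1$.
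\end{lemma}

\begin{proof}
By (R1) the path is $x+tu$, $0\leq t<1$, where $u$ is the first vector of $\Lambda(x)$ on its ray. After a rotation, $u>0$. Replacing $x$ by a later point of the path, we may assume that $u$ is shorter than every horizontal saddle connection from $z_2$ to itself. Consider the $m_2+1$ horizontal segments of length $u$ leaving $z_2$ to the right. Their interiors are disjoint and contain no zero, and each ends at $z_1$ or at a regular point. For $0<s<u$, the form $x+s$ is obtained by cutting along the first $s$ units of these segments and regluing the sides cyclically.

Choose $c>0$ so small that the discs of radius $c$ about the endpoints are embedded, disjoint, and meet the segments only in their last $c$ units. For $u-c<s<u$, regluing turns the union of these discs into a subsurface $N$ of $x+s$. A primitive of the form presents $N$ as a branched covering of the disc $D=\{|w|<c\}$. Its critical points are $z_1$ and $z_2$, with values $0$ and $s-u$.

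Now move the second critical value in $D\setminus\{0\}$, leaving the boundary covering and the exterior of $N$ unchanged. This preserves the absolute periods. For given critical values, a covering with the prescribed boundary is determined by two permutations of a finite set. We therefore obtain a local isometry from a finite connected covering of $D\setminus\{0\}$, that is, from a punctured cone, into $L$.

A path from $z_2$ to $z_1$ which leaves $N$ is longer than $c$. A path inside $N$ has holonomy $-w$, where $w$ is the second critical value. Hence $-w$ is the unique shortest vector of $\Lambda$, and $\rho=|w|$. If two points of the cone have the same image in $L$, they thus have the same $w$ and differ by a deck rotation. By analytic continuation, the map is invariant under that rotation. Dividing by all such rotations, we get an embedded cone.

For the last assertion, take a form $y\in\cH(2g-2)$ of area one with injective periods, and break its zero into two zeros of orders $m_1$ and $m_2$ \cite{KZ,EMZ}. This is the construction above with $N$ a disc covering $D$ with degree $2g-1$. The boundary monodromy is a cycle of length $2g-1$. It has $2g-1$ factorizations into an $(m_1+1)$-cycle and an $(m_2+1)$-cycle, and one turn of $w$ permutes them cyclically. The resulting forms are distinct. Indeed, an isomorphism between two of them would preserve the shortest saddle connection and induce a non-trivial automorphism of $y$. So $k=2g-1$. The periods of forms in $\cH(2g-2)$ of area one fill a non-empty open subset of $\cP$.
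\end{proof}

We define $\hL$ by adding the apexes of these cones to $L$. Since the shortest vector points to the apex, sufficiently small cones about different punctures are disjoint. Thus $\hL$ is a surface, in which the punctures form a closed discrete set.

Let $V_a$ be the set of punctures of $L_{ap_0}$, for $a\in G$. The group $\Gamma\times\Delta$ acts properly discontinuously on the space of pairs $(a,x)$ with $x\in L_{ap_0}$. A puncture can be recorded by a small circle around it, so $V$ is a bundle. We normalize Haar measure so that the following holds. If disjoint subsets $A_v$ of the leaves are attached equivariantly to the punctures, independently of the choice of $a$ in $aG_0$, and if $A$ is the image of their union in $\cH$, then
\begin{equation}\label{unfold}
\int_V\area(A_v)=\mu(A).
\end{equation}
This is possible because $\mu$ is locally $\nu$ times area, and $\Delta$ has finite covolume in $G_0$.

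\medskip
\textbf{A graph on the leaf.} Each shortest vector of $\Lambda(x)$ defines a straight path from $x$ to a puncture. Let $W_v$ consist of the puncture $v$ and of all points that have a unique shortest vector, whose path ends at $v$. These are the Voronoi cells of the punctures. We have not shown that $\hL$ is metrically complete, so we check their properties directly.

\begin{lemma}\label{cells}
For almost every $p$, the sets $W_v$ are the open faces of a locally finite decomposition of $\hL_p$ into compact polygons. Every vertex is a point of $L_p$ of valence at least three.
\end{lemma}

\begin{proof}
Let $w_1,\ldots,w_k$ be the shortest vectors of $\Lambda(x)$. The shortest paths between the zeros are saddle connections, and these persist on nearby forms. Conversely, shortest paths on nearby forms converge to shortest paths on $x$. Hence, for small $u$, the shortest vectors of $\Lambda(x+u)$ are the shortest among the $w_j-u$. So near $x$ the decomposition is the Euclidean Voronoi diagram of $k$ points on a circle about $x$. The point $x$ lies in a face if $k=1$, lies in an edge if $k=2$, and is a vertex of valence $k$ if $k\geq3$.

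It also follows that $\rho$ is $1$-Lipschitz, and that it decreases at unit speed along the path defined by a shortest vector. At an interior point of this path there is no other shortest vector, since otherwise $\rho$ would grow at less than unit speed when we move backwards. Therefore $W_v$ is open and star-shaped. In polar coordinates $(r,\theta)$ about $v$ it is the region $r<r(\theta)$, and $\rho=r$ on it.

By \eqref{unfold}, $\int_V\area(W_v)\leq\mu(\cH)$. So for almost every $p$ all the cells have finite area. We claim that $r(\theta)$ is then finite. Suppose not, and take coordinates in which $v=0$ and the infinite ray is the positive real axis. By (R1), the open disc with centre $t$ and radius $t$ is immersed in $L$ for every $t>0$. Hence so is the half-plane $\operatorname{Re}z>0$. For small $c$, this immersion extends to the slit disc $\{0<|z|<c,\ |\arg z|<\pi\}$, which lies in the cone at $v$. Let $\operatorname{Re}z>c$ and $|\operatorname{Im}z|<c/4$. The closed disc with centre $z$ through $0$ lies, apart from $0$, in the union of the half-plane and the slit disc. By (R1), $-z$ is the unique shortest vector at $z$. Thus $W_v$ contains a half-strip, which has infinite area. This proves the claim.

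The ray in direction $\theta$ can be continued in $L$ up to the radius $r(\theta)$, because $\rho$ does not tend to zero along it. It ends on an edge or at a vertex. By the local description, the curve $r=r(\theta)$ consists near that point of one or two straight segments. The circle of directions at $v$ is compact, so the curve is a polygon with finitely many sides.
\end{proof}

Let $\cG$ be the dual graph of this decomposition. Its vertices are the punctures, its edges are dual to the Voronoi edges, and its complementary regions are discs, one about each Voronoi vertex. We call these discs \emph{$2$-cells}. The graph $\cG$ is locally finite, and it is connected by Lemma~\ref{win}. Being the $1$-skeleton of a locally finite cell decomposition, it has the same ends as $\hL$. Let $E$ and $F$ be the bundles of its edges and its $2$-cells.

\begin{lemma}\label{euler}
The masses $|V|$, $|E|$, $|F|$ are finite, and $|E|>|V|+|F|$.
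\end{lemma}

\begin{proof}
Let $\alpha_v\geq2\pi$ be the cone angle at $v$, and put $\Theta=\int_V\alpha_v$. Apply \eqref{unfold} to the cones of radius $\epsilon$ about those $v$ for which this cone lies in $W_v$. Each has area $\alpha_v\epsilon^2/2$, and $\rho<\epsilon$ on it. Letting $\epsilon\to0$ and using (R2), we get $\Theta\leq2C$. Hence $|V|$ is finite. The last assertion of Lemma~\ref{cone} gives $\Theta>2\pi|V|$.

The exterior angles of the polygon $W_v$ add up to $\alpha_v$. At a Voronoi vertex of valence $k$ the interior angles add up to $2\pi$, so the exterior angles add up to $\pi(k-2)$. By \eqref{mtp},
\[
\Theta=\pi\int_F(k-2),\qquad 2|E|=\int_Fk.
\]
Since $k\geq3$, both $|F|$ and $|E|$ are finite. Finally, $|E|-|F|=\Theta/2\pi>|V|$.
\end{proof}

\medskip
\textbf{Commutators.} We now regard $V$ as a space of finite measure, by passing to its quotient by $\Gamma\times\Delta$. Let $\cR$ identify two punctures when they have representatives over the same $a\in G$. The action on $G$ is essentially free, so a class of $\cR$ is the set of punctures of one leaf. The relation preserves the measure by \eqref{mtp}, and $\cG$ is a locally finite graphing of it with cost at most $|E|$.

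\begin{lemma}\label{comm}
The relation $\cR$ is ergodic, has infinite classes, and is not hyperfinite. Moreover, $\cost(\cR)\leq|V|$.
\end{lemma}

\begin{proof}
An $\cR$-invariant set corresponds to a $(\Gamma\times\Delta)$-invariant subset of $G$, so $\cR$ is ergodic.

A fundamental domain for the bundle $V$ projects to $G$ with countable fibres. Hence it has a subset of positive measure on which the projection is injective. On this subset, $\cR$ is a restriction of the orbit relation of $\Gamma\times\Delta$ on $G$. The orbit relation $\cR_\Delta$ of $\Delta$ on $Y=\Gamma\backslash G$ is another restriction of the same ergodic relation. Therefore $\cR$ and $\cR_\Delta$ have isomorphic restrictions to sets of positive measure.

The group $\Delta$ is non-amenable, and it acts essentially freely on the space $Y$, which has finite measure. So $\cR_\Delta$ has infinite classes and is not hyperfinite, and the same holds for $\cR$. By Lemma~\ref{cited}(a), it remains to show that $\cost(\cR_\Delta)\leq|Y|$.

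Let $e_i,f_i$, $1\leq i\leq g-1$, be a symplectic basis of $\Z^{2g-2}$. The group $\Delta$ is generated by the transvections along the vectors $e_i$, $f_i$ and $e_i-e_{i+1}$, which are the images of the Lickorish twists \cite{FM}. Transvections along orthogonal vectors commute. All these vectors except $f_1$ are orthogonal to $e_1$. The vector $f_1$ is orthogonal to $e_2$, which exists because $g\geq3$. So we can list the generators as $s_1,\ldots,s_n$ in such a way that each $s_j$, $j>1$, commutes with an earlier one.

Take any $A\subset Y$ of positive measure. Join $y$ to $s_1y$ for all $y\in Y$. For $j>1$, join $y$ to $s_jy$ only when $y\in A$. We show by induction on $j$ that almost every $y$ is connected to $s_jy$ in this graph. Let $s_i$, with $i<j$, commute with $s_j$. By Moore's theorem, $s_i^my\in A$ for some $m$. The commutator $[s_i^m,s_j]$ describes the closed loop
\[
y,\quad s_i^my,\quad s_js_i^my=s_i^ms_jy,\quad s_jy,\quad y.
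\]
The endpoints of its first and third sides are connected, by the induction hypothesis, and its second side is an edge. So the endpoints of its fourth side are connected as well.

We have built a graphing of $\cR_\Delta$ with cost at most $|Y|+n|A|$, and $|A|$ can be arbitrarily small.
\end{proof}

\medskip
\textbf{The surface $\hL$ has one end.} Apply Lemma~\ref{cited}(b) to the graphing $\cG$. Two ends would make $\cR$ hyperfinite, and infinitely many ends would give $\cost(\cR)>|V|$. Lemma~\ref{comm} excludes both. Hence $\cG$, and with it $\hL$, has one end for almost every leaf. The classes of $\cR$ are infinite, so there are infinitely many punctures.

\medskip
\textbf{The surface $\hL$ has infinite genus.} We first find a single handle. The idea is that the commutators give more closed loops than the $2$-cells can fill.

Suppose that every leaf with injective periods has genus zero. Then almost every $\hL$ is a plane, so every finite $1$-cycle of $\cG$ is a finite combination of boundaries of $2$-cells. Fix $\epsilon>0$. By Lemma~\ref{comm}, $\cR$ has a graphing $\Phi$ of cost less than $|V|+\epsilon$. We regard its edges as a bundle, whose mass is this cost.

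Orient the edges of $\cG$ and of $\Phi$ equivariantly. For each edge of $\Phi$, choose measurably and equivariantly a path in $\cG$ with the same endpoints. These paths and the boundaries of the $2$-cells are finitely supported vectors in $\ell^2(E_a)$. The endpoints of any edge $e$ of $\cG$ are connected in $\Phi$. Hence $e$ differs by a cycle from a signed sum of the chosen paths, and this cycle is a combination of boundaries. So our vectors span a dense subspace, and Lemma~\ref{dim} gives
\[
|E|\leq|F|+|V|+\epsilon.
\]
For small $\epsilon$ this contradicts Lemma~\ref{euler}.

Thus some $L_p$, with $p$ injective, contains a compact one-holed torus $T$. It embeds in $\cH$, away from the orbifold points. Since $\Per$ is a submersion, there are a neighbourhood $B$ of $p$ in $\cP$ and an embedding $T\times B\to\cH$ which sends each slice $T\times\{p'\}$ into a leaf. Its image has non-empty interior. Any dense leaf, whether or not its periods are injective, meets infinitely many of these disjoint slices. It contains each slice that it meets, so it has infinite genus. This is the last assertion of Theorem~\ref{main}.

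We saw after Lemma~\ref{win} that almost every leaf is dense. Hence almost every $\hL$ has infinite genus and one end, and it is the Loch Ness monster. \qed

\end{document}
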